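\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Polychromatic Coloring with Exponentially Few Wildcards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every subset of the vertices of a hypergraph can be $2$-colored so that each hyperedge with at least $m$ vertices in the subset gets both colors. A central question about multiple coverings is whether there is then a $k$-coloring in which every hyperedge of size at least $C(m)k$ gets all colors. We prove this linear bound when a small set of vertices, the wildcards, may carry all the colors. The wildcards make up a fraction $\exp(-k/\lceil\log_2k\rceil)$ of any prescribed vertex weighting, however large the hypergraph is. The theorem holds for all hypergraphs of bounded hereditary integrality gap, including those defined by disks and by half-spaces in $\mathbb{R}^3$. In this generality wildcards are necessary, and our exponent is optimal up to the factor $\log k$. The method also lowers the best known bound on the integrality gap of hereditarily $2$-colorable hypergraphs from $5000m$ to $11.66(m-1)$, and we show that this gap can exceed $m-1$.
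\end{abstract}

\section{Introduction}

Smorodinsky and Yuditsky \cite{SY} proved that a finite planar point set can be $k$-colored so that each half-plane with at least $2k-1$ of the points sees all colors. We ask how much of this linear behavior follows from a bound for two colors alone.

We need a few definitions. All hypergraphs $H=(V,\E)$ are finite. A \emph{hitting set} is a set of vertices that meets every hyperedge. For $X\subseteq V$, the \emph{trace} of $H$ on $X$ has the hyperedges $E\cap X$, $E\in\E$. A set is \emph{polychromatic} under a $k$-coloring if all $k$ colors occur in it. We measure colorability in two ways.
\begin{enumerate}
\item Let $m_k(H)$ be the least $m$ such that every $X\subseteq V$ has a $k$-coloring under which each set $E\cap X$ of size at least $m$ is polychromatic.
\item Let $m\ge2$ be an integer and $0<\alpha\le1/2$. A set $I\subseteq X$ is \emph{$m$-free in $X$} if no $E\in\E$ satisfies both $|E\cap X|\ge m$ and $E\cap X\subseteq I$. We say that $H$ has \emph{property $P(m,\alpha)$} if for every $X\subseteq V$ there is a random set $I_X$, $m$-free in $X$, with $\Pr(v\in I_X)\ge\alpha$ for all $v\in X$. We call $H$ \emph{$m$-halvable} if it has property $P(m,1/2)$.
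\end{enumerate}

If every trace has a $q$-coloring with no monochromatic hyperedge of size at least $m$, then a random color class shows that $P(m,1/q)$ holds. In particular, $m_2(H)\le m$ implies that $H$ is $m$-halvable.

Halvability also follows from a bounded \emph{hereditary integrality gap}. Suppose that in every subhypergraph of every trace, and for all nonnegative vertex costs, the cheapest hitting set costs at most $g$ times as much as the cheapest fractional one. Put $m=\lceil2g\rceil$. The hyperedges of size at least $m$ in the trace on $X$ have the constant fractional hitting set $1/m$. Hence they have a hitting set costing at most half as much as $X$. By the minimax theorem they have a random hitting set containing each vertex with probability at most $1/2$, and its complement serves as $I_X$.

The parameters $m_k$ come from Pach's problem \cite{Pach} of splitting a multiple covering into disjoint coverings. Whether a bound on $m_2$ forces $m_k=O(k)$ is one of the main questions of the area; see \cite{survey,CU,PalI,PalIII}. Berge \cite{Berge} showed that $m_2\le2$ implies $m_k\le k$. Linear bounds are also known for particular families, such as half-planes \cite{SY} and translates of a convex polygon \cite{GV}, by arguments that use their geometry. For disks, and so for half-spaces in $\mathbb{R}^3$, already $m_2$ is unbounded \cite{PTT}. These two families do have a bounded hereditary integrality gap, by the quasi-uniform sampling of Varadarajan \cite{Var} and Chan \emph{et al.}~\cite{CGKS}.

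The closest earlier work is that of P\'alv\"olgyi \cite{PalIII}, who proved that $m_2(H)\le m$ implies an integrality gap of at most $5000m$. This is the fractional form of the linear bound. It gives a distribution on hitting sets that uses each vertex rarely, but it does not make the hitting sets disjoint.

\paragraph{Application to Scheduling Sensors.}
Suppose that every target is watched by at least $Ck$ sensors with disk-shaped ranges, and that a battery lasts one unit of time. Since multiple coverings by disks need not split \cite{PP}, there may be no two disjoint groups of sensors that each watch all the targets. Our result shows that, for a suitable absolute constant $C$, all targets can be watched for $k$ units of time once an exponentially small fraction of the sensors receive $k$ batteries. Every other sensor is switched on just once.

\paragraph{Our results.}
We prove that the hyperedges of size at least $Cm^2k$ in an $m$-halvable hypergraph have $k$ hitting sets that are pairwise disjoint outside a common set $B$ of \emph{wildcards}. The set $B$ is random and contains each vertex with probability at most $\exp(-k/\lceil\log_2k\rceil)$ (Theorem~\ref{main}). For fixed $m$, no bound better than $\exp(-O(k))$ holds in general. When there are at most $\exp(k/\lceil\log_2k\rceil)$ vertices, no wildcards are needed and $m_k=O(mk)$ (Theorem~\ref{small}). We also show that $m_2\le3$, which holds for half-planes, is compatible with $m_k\ge9k/4-3$ (Theorem~\ref{arms}).

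These results do not settle the linear question. That would require removing the wildcards for all hypergraphs with bounded $m_2$, and hence a use of $2$-colorability that goes beyond halvability.

\paragraph{An Application to $\eps$-Nets.}
An \emph{$\eps$-net} is a set of vertices meeting every hyperedge of size at least $\eps|V|$. Bounded VC-dimension gives nets of size $O(\frac1\eps\log\frac1\eps)$ \cite{HW}, and it was observed in \cite{SY} that $m_k=O(k)$ gives nets of size $O(1/\eps)$. Let $G(m)$ be the supremum of the integrality gap of weighted hitting set over hypergraphs with $m_2\le m$. P\'alv\"olgyi \cite{PalIII} proved $m-1\le G(m)\le5000m$ and deduced nets of size $5000m/\eps$. Our sampling lemma gives a short proof of $G(m)\le(6+4\sqrt2)(m-1)$, and we show that $G(m)\ge\frac98(m-1)$ for odd $m$ (Theorem~\ref{G}).

\section{Coloring with Few Wildcards}

This section contains the main theorem. Throughout, $k\ge2$ and $T=\lceil\log_2k\rceil$. Note that $k/T\ge3/2$.

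\begin{theorem}\label{main}
Let $H=(V,\E)$ be $m$-halvable. There are a random $k$-coloring of $V$ and a random set $B\subseteq V$ such that
\begin{enumerate}
\item in every outcome, each hyperedge of size at least $10^7m^2k$ that avoids $B$ is polychromatic;
\item $\Pr(v\in B)\le e^{-k/T}$ for every $v\in V$.
\end{enumerate}
\end{theorem}

Adding $B$ to each color class gives the $k$ hitting sets described above. For any nonnegative vertex weights, some outcome gives $B$ at most a fraction $e^{-k/T}$ of the total weight.

We first show that the exponent is nearly optimal, using hypergraphs $H(a,b)$ due to P\'alv\"olgyi \cite{Pal10}. They have left hyperedges of size $a$ and right hyperedges of size $b$. For $a,b\ge1$, the hypergraphs $H(0,b)$ and $H(a,0)$ have no vertices and a single empty hyperedge, which is left in the first and right in the second. To form $H(a,b)$, take disjoint copies of $H(a-1,b)$ and $H(a,b-1)$ and a new vertex. Add the new vertex to the left hyperedges of the first copy and to the right hyperedges of the second.

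By induction, $H(a,b)$ has $\binom{a+b}{a}-1$ vertices, and every red-blue coloring has a red left hyperedge or a blue right hyperedge. Also, the left hyperedges are paths starting at roots of one rooted forest, and the right hyperedges are such paths in another. Given $X$, color each $v\in X$ by the parities of its numbers of ancestors in $X$ in the two forests. This proves $P(2,1/4)$. So $H(a,b)$ is $128$-halvable by Proposition~\ref{net} below, whose proof does not use Theorem~\ref{main}. Now take $m=128$, $s=10^7m^2k$ and $H=H(s,s)$. The first condition of the theorem forces $B\ne\emptyset$ in every outcome. Hence some vertex lies in $B$ with probability at least $4^{-s}=e^{-O(k)}$.

We turn to the upper bound. Its starting point is a matching form of Pajor's version \cite{Pajor} of the Sauer--Shelah lemma. The proof is the familiar linear algebra argument.

\begin{lemma}\label{bij}
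Let $Z$ be a finite set, and let a subset $I_X\subseteq X$ be given for every $X\subseteq Z$. There is a bijection $\varphi:2^Z\to2^Z$ such that $R\cap\varphi(R)=I_{\varphi(R)}$ for every $R\subseteq Z$.
\end{lemma}

\begin{proof}
Identify $R$ with its characteristic vector $x\in\{0,1\}^Z$. The indicator of the condition $R\cap X=I_X$ is
\[
f_X(x)=\prod_{v\in I_X}x_v\prod_{v\in X\setminus I_X}(1-x_v).
\]
This equals $\pm\prod_{v\in X}x_v$ plus terms of lower degree. The multilinear monomials form a basis of the real functions on $\{0,1\}^Z$, so the $f_X$ do too. Thus the square matrix $(f_X(R))_{X,R}$ is nonsingular, and any nonzero term in the expansion of its determinant gives $\varphi$.
\end{proof}

A \emph{$p$-sample} of a set $U$ contains each element of $U$ independently with probability $p$. The next lemma says that after drawing a sample we can discard a constant fraction of the vertices, while taking only a few vertices from \emph{every} hyperedge that the sample misses. The remaining set $W$ is a container for these hyperedges, in the spirit of \cite{BMS,ST}.

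\begin{lemma}\label{trial}
Let $H$ have property $P(m,\alpha)$, let $U\subseteq V$, and let $K\ge1$ be an integer. There is a random pair $(S,W)$ of disjoint subsets of $U$ such that
\begin{enumerate}
\item $S$ is a $\frac1K$-sample of $U$;
\item $\Pr(v\in W)\le1-\alpha$ for every $v\in U$;
\item in every outcome, each $E\in\E$ with $E\cap S=\emptyset$ satisfies $|(E\cap U)\setminus W|\le(m-1)(K-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the sets $I_X$ for all $X\subseteq U$. For each $Z\subseteq U$ fix a bijection $\varphi_Z$ as in Lemma~\ref{bij}, depending only on these sets. Independently, split $U$ into $U_0,\dots,U_{K-1}$ by giving the vertices independent uniform labels. For $1\le i<K$ put
\[
Z_i=U_0\cup U_i,\qquad X_i=\varphi_{Z_i}(U_i),\qquad C_i=U_i\cap X_i=I_{X_i}.
\]
Let $S=U_0$ and $W=U\setminus(S\cup C_1\cup\dots\cup C_{K-1})$. The first property is clear.

Condition on $Z_i$ and on all the sets $I_X$. Then $U_i$ is a uniformly random subset of $Z_i$, and so is $X_i$, because $\varphi_{Z_i}$ is a bijection. It follows that $X_i$ is a $\frac1K$-sample of $U$ that is independent of the family $(I_X)$. Therefore
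\[
\Pr(v\in C_i)=\sum_{X\ni v}\Pr(X_i=X)\Pr(v\in I_X)\ge\frac\alpha K.
\]
The sets $S,C_1,\dots,C_{K-1}$ are disjoint, so $\Pr(v\notin W)\ge\frac1K+\frac{(K-1)\alpha}K\ge\alpha$.

Finally, if $E\cap S=\emptyset$ then $E\cap X_i\subseteq U_i\cap X_i=I_{X_i}$. As $I_{X_i}$ is $m$-free in $X_i$, we get $|E\cap C_i|\le m-1$. Summing over $i$ gives the third property.
\end{proof}

A vote among many trials makes the container exponentially small. The number of vertices lost by a hyperedge does not grow with the number of trials.

\begin{lemma}\label{vote}
Let $H$ be $m$-halvable, let $U\subseteq V$, and let $K\ge2$ and $D\ge1$ be integers. There is a random pair $(S,W)$ of disjoint subsets of $U$ such that
\begin{enumerate}
\item $S$ is a $p$-sample of $U$, where $p=1-(1-1/K)^D$;
\item $\Pr(v\in W)\le e^{-D/8}$ for every $v\in U$;
\item in every outcome, each $E\in\E$ with $|E\cap S|\le D/8$ satisfies $|(E\cap U)\setminus(S\cup W)|\le8mK$.
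\end{enumerate}
\end{lemma}

\begin{proof}
For $d=1,\dots,D$, apply Lemma~\ref{trial} with fresh randomness to $U\setminus(S_1\cup\dots\cup S_{d-1})$, obtaining $(S_d,W_d)$. The union $S$ of the disjoint sets $S_d$ is a $p$-sample of $U$. Let $W$ consist of the vertices of $U\setminus S$ that lie in at least $3D/4$ of the sets $W_d$. Given the earlier trials, a vertex lies in $W_d$ with probability at most $1/2$. The Azuma--Hoeffding inequality gives $\Pr(v\in W)\le\exp(-2(D/4)^2/D)=e^{-D/8}$.

Suppose that $|E\cap S|\le D/8$, and call $d$ \emph{good} if $E\cap S_d=\emptyset$. At most $D/8$ indices are not good. A vertex of $(E\cap U)\setminus(S\cup W)$ takes part in every trial and lies outside $W_d$ for more than $D/4$ indices $d$, hence for more than $D/8$ good ones. By Lemma~\ref{trial}, each good index accounts for at most $mK$ such vertices. So their number is at most $DmK/(D/8)=8mK$.
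\end{proof}

We now build the color classes one at a time. Each color samples at increasing rates from a decreasing sequence of containers. The random set $Q$ below consists of vertices that, with rare exceptions, remain available to all the colors.

\begin{proposition}\label{process}
Let $H$ be $m$-halvable and put $b=42400mk$. There are a random $k$-coloring of $V$ and random sets $Q,B_0\subseteq V$ such that
\begin{enumerate}
\item $Q$ is a $\frac1e$-sample of $V$;
\item $\Pr(v\in B_0)\le\frac15e^{-k/T}$ for every $v\in V$;
\item in every outcome, each $E\in\E$ with $E\cap B_0=\emptyset$ and $|E\cap Q|>b$ is polychromatic.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\le t\le T$ put
\[
D_t=\Big\lceil\frac{2^{t+3}}T\Big\rceil+16(t+1),\qquad
K_t=\Big\lceil\frac{64kD_t}{2^t}\Big\rceil,\qquad
h_t=D_t\ln\frac{K_t}{K_t-1}.
\]
Then $K_t\ge2$ and $h_t\le2D_t/K_t\le2^t/(32k)$. Moreover,
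\begin{equation}\label{sumK}
\sum_{t=0}^TK_t\le T+1+64k\sum_{t=0}^T\Big(\frac8T+\frac{16t+17}{2^t}\Big)\le2k+64k(16+66)\le5300k=\frac b{8m}.
\end{equation}

\emph{The process.} Give each vertex $v$ an independent exponential random variable $\xi_v$ of mean $1$, and a clock that starts at $0$. Let $Q=\{v:\xi_v>1\}$, which is a $\frac1e$-sample of $V$. For $j=1,\dots,k$, let $U_{j,0}$ be the set of vertices that are still uncolored, and perform the following step for $t=0,\dots,T$.
\begin{quote}
Advance the clock of every vertex of $U_{j,t}$ by $h_t$. Let $S_{j,t}$ be the set of $v\in U_{j,t}$ whose clock is now at least $\xi_v$, and give these vertices the color $j$. Take the pair $(S,W)$ of Lemma~\ref{vote} for $U_{j,t},K_t,D_t$. Using fresh randomness, draw $U_{j,t+1}$ from the conditional distribution of $W$ given $S=S_{j,t}$.
\end{quote}
At the end, color the remaining vertices arbitrarily. Let $B_0$ consist of the vertices whose final clock exceeds $1$, together with all the sets $U_{j,T+1}$.

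By the \emph{history} we mean the sets $U_{j,t}$ and $S_{j,t}$ produced so far. The exponential distribution is memoryless. So, given the history, the differences between $\xi_v$ and the clock of $v$, over all uncolored $v$, are independent exponentials of mean $1$. Hence $S_{j,t}$ is conditionally a sample of $U_{j,t}$ with probability $1-e^{-h_t}=1-(1-1/K_t)^{D_t}$. The pair $(S_{j,t},U_{j,t+1})$ therefore has exactly the distribution in Lemma~\ref{vote}, and given the history before the step,
\begin{equation}\label{survive}
\Pr(v\in U_{j,t+1})\le e^{-D_t/8}\le\exp\Big(-\frac{2^t}T-2(t+1)\Big).
\end{equation}

\emph{The third property.} Let $E\cap B_0=\emptyset$ and $|E\cap Q|>b$. A vertex $v\in E\cap Q$ has final clock at most $1<\xi_v$, so it is not colored in any step. Thus $|E\cap U_{j,0}|>b$ for each $j$. Suppose that $E$ misses all of $S_{j,0},\dots,S_{j,T}$. By Lemma~\ref{vote}, it loses at most $8mK_t$ vertices in passing from $U_{j,t}$ to $U_{j,t+1}$. By \eqref{sumK} it loses at most $b$ in total, so it meets $U_{j,T+1}\subseteq B_0$. This is a contradiction, and so $E$ contains the color $j$.

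\emph{The second property.} Fix $v$. Since $k\le2^T$, inequality \eqref{survive} gives
\[
\Pr\Big(v\in\bigcup_jU_{j,T+1}\Big)\le k\,e^{-k/T-2T-2}\le e^{-2}e^{-k/T}.
\]
Let $Y_j$ be the amount by which the clock of $v$ advances while color $j$ is treated, and put $\lambda=4k/T$. If $t\le T$ is the last index with $v\in U_{j,t}$, then $Y_j\le h_0+\dots+h_t\le2^t/(16k)$, and so $\lambda Y_j\le2^t/(4T)$. If there is no such index, then $Y_j=0$. We use $e^x-1\le xe^x$ and \eqref{survive}. Conditionally on the history before color $j$,
\begin{align*}
\Ex\big(e^{\lambda Y_j}-1\big)
&\le\sum_{t=0}^T\Pr(v\in U_{j,t})\,\frac{\lambda2^t}{16k}\exp\Big(\frac{2^t}{4T}\Big)\\
&\le\frac\lambda{16k}\Big(e^{1/4}+\sum_{t\ge1}2^t\exp\Big(\frac{2^t}{4T}-\frac{2^{t-1}}T-2t\Big)\Big)\\
&\le\frac\lambda{16k}\Big(e^{1/4}+\sum_{t\ge1}(2e^{-2})^t\Big)\le\frac\lambda{8k}.
\end{align*}
Conditioning successively gives $\Ex\,e^{\lambda(Y_1+\dots+Y_k)}\le e^{\lambda/8}$. By Markov's inequality, the final clock of $v$ exceeds $1$ with probability at most $e^{-7\lambda/8}=e^{-3.5k/T}\le e^{-3}e^{-k/T}$. Since $e^{-2}+e^{-3}<1/5$, the second property follows.
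\end{proof}

It remains to deal with hyperedges that have few vertices in $Q$. Their number is not bounded in terms of $k$, so we use one more container in place of a union bound.

\begin{proof}[Proof of Theorem~\ref{main}]
Take the coloring and the sets $Q,B_0$ of Proposition~\ref{process}. Put $D=8b$ and $K=24b$, so that $p=1-(1-1/K)^D\le1/3<1/e$. Keep each vertex of $Q$ independently with probability $ep$. The result $S\subseteq Q$ is a $p$-sample of $V$. Draw $W$ from its conditional distribution given $S$ in Lemma~\ref{vote}, applied to $V,K,D$, and let $B=B_0\cup W$. Then
\[
\Pr(v\in B)\le\tfrac15e^{-k/T}+e^{-b}\le e^{-k/T}.
\]
Let $E$ avoid $B$ and fail to be polychromatic. By Proposition~\ref{process}, $|E\cap S|\le|E\cap Q|\le b=D/8$. Since $E$ avoids $W$, Lemma~\ref{vote} gives
\[
|E|\le b+8mK\le193mb<10^7m^2k.\qedhere
\]
\end{proof}

\noindent{\bf Remark:} Lemma~\ref{bij} is an existence statement about a matrix of exponential size, so the proof does not give an efficient algorithm.

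\section{Coloring without Wildcards}

If the number of vertices is not too large, the wildcards disappear and the dependence on $m$ becomes linear.

\begin{theorem}\label{small}
If $H$ is $m$-halvable and has $n\le e^{k/T}$ vertices, then $m_k(H)\le3\cdot10^5mk$.
\end{theorem}

\begin{proof}
Traces of $H$ satisfy the same hypotheses, so it suffices to color $V$. If a set $X$ of size $2m-1$ were shattered, every set $m$-free in $X$ would have at most $m-1<|X|/2$ elements, contrary to halvability. By the Sauer--Shelah lemma, $|\E|\le(n+1)^{2m-2}\le e^{4mk}$.

Apply Proposition~\ref{process}. We have $\Pr(B_0\ne\emptyset)\le1/5$. If $|E|\ge6b$, then $|E\cap Q|$ has mean at least $2b$, and Chernoff's bound gives $\Pr(|E\cap Q|\le b)\le e^{-b/4}$. As $1/5+e^{4mk-b/4}<1$, in some outcome all hyperedges of size at least $6b$ are polychromatic. Finally, $6b\le3\cdot10^5mk$.
\end{proof}

For half-planes $m_2=3$ and $m_k=2k-1$. P\'alv\"olgyi \cite{PalI} found a hypergraph with $m_2=3$ and $m_3=6$. We show that the excess over $2k-1$ can be linear in $k$. The pattern of four parts is suggested by the four-armed point set of Hayward, Rappaport and Wenger \cite{HRW}.

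\begin{theorem}\label{arms}
For every $t\ge1$ there is a $(3t-1)$-uniform hypergraph $H_t$ on $4t$ vertices with $m_2(H_t)\le3$ and with no hitting set of size two. For $t=\lceil3k/4\rceil-1$ it satisfies $m_k(H_t)\ge9k/4-3$.
\end{theorem}

\begin{proof}
Let $V$ consist of four disjoint parts of size $t$. Fix a tournament on the parts in which every part has an outgoing arc. For each arc $A\to A'$ and each $a\in A'$, take the hyperedge $V\setminus(A\cup\{a\})$. Any two vertices lie in some such set $A\cup\{a\}$, so hitting sets have at least three vertices. If $4t<3k$, there is thus no polychromatic $k$-coloring, and $m_k(H_t)\ge3t$.

Given $X\subseteq V$, we color it with no monochromatic trace of size at least three. Call a part \emph{big} if it has at least two points of $X$. Call a point of $X$ \emph{single} if its part is not big. Split the points of $X$ in each big part as evenly as possible, with red in the majority when their number is odd. A hyperedge contains the two parts other than $A,A'$, so it can only be monochromatic if every big part is $A$ or $A'$. If it is monochromatic and $A'$ is big, then either $|A'\cap X|=2$ and the trace has one point in $A'$, or $|A'\cap X|=3$ and the trace has two red points in $A'$. We color the single points according to the number of big parts.

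If there are at least three big parts, any coloring works. If there are none, split the at most four single points evenly.

If there are two big parts, make the first single point blue and the second red, as far as they exist. A monochromatic trace contains all single points, so there is at most one, and it is blue. The trace then has size at most two.

Suppose that there is one big part $P$, and choose an arc $P\to F$. If $|P\cap X|\ge3$ and there are at most two single points, make them blue. A monochromatic trace then consists either of single points or of two red points of $P$. In the remaining cases, make the single point of $F$, if there is one, red, and the other single points blue. A trace with $A=P$ and three points contains both colors. If $A'=P$, then $A\ne F$. When there are three single points, the trace contains two of opposite colors. When $|P\cap X|=2$, a monochromatic trace of size three would need the two single points outside $A$, and these also have opposite colors.
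\end{proof}

\noindent{\bf Remark:} In view of Theorem~\ref{small}, a superlinear lower bound on $m_k$ for bounded $m_2$ would require hypergraphs with more than $\exp(k/\lceil\log_2k\rceil)$ vertices.

\section{Small Epsilon-Nets for Colorable Hypergraphs}

For a single hitting set we can simply iterate Lemma~\ref{trial}: sample, discard, and recurse on what is left. This is the pattern of the sampling algorithm of Karger, Klein and Tarjan \cite{KKT} for spanning trees. Put
\[
\theta=1-\sqrt{1-\alpha},\qquad c_\alpha=\theta^{-2}.
\]
Thus $c_{1/2}=6+4\sqrt2<11.66$ and $c_{1/q}\le4q^2$.

\begin{proposition}\label{net}
Let $H$ have property $P(m,\alpha)$. For every $U\subseteq V$ and every integer $s\ge1$, there is a random set $N\subseteq U$ that always meets all hyperedges $E$ with $|E\cap U|\ge s$, and that contains each vertex with probability at most $c_\alpha(m-1)/s$.
\end{proposition}

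\begin{proof}
We use induction on $s$. Put $u=s/(m-1)$ and $K=\lceil\theta u\rceil$. If $K=1$, then $c_\alpha/u\ge1$ and we take $N=U$. Otherwise, the integer $s'=s-(m-1)(K-1)$ satisfies $(1-\theta)s<s'<s$. Take $(S,W)$ from Lemma~\ref{trial}. Apply the induction hypothesis to $W$ and $s'$ to get $N'$, and put $N=S\cup N'$. A hyperedge with at least $s$ vertices in $U$ that misses $S$ has at least $s'$ vertices in $W$, so it meets $N'$. Since $1-\alpha=(1-\theta)^2$,
\[
\Pr(v\in N)\le\frac1{\theta u}+(1-\alpha)\frac{c_\alpha}{(1-\theta)u}
=\frac{\theta c_\alpha+(1-\theta)c_\alpha}u=\frac{c_\alpha}u.\qedhere
\]
\end{proof}

Taking $s=\lceil\eps|V|\rceil$ gives an $\eps$-net of size at most $c_\alpha(m-1)/\eps$. Taking complements shows that $P(m,1/q)$ implies $8q^2(m-1)$-halvability. So Theorems~\ref{main} and~\ref{small} apply whenever the large hyperedges of all traces can be properly colored with a bounded number of colors.

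\begin{theorem}\label{G}
If $H$ has property $P(m,\alpha)$, then for all nonnegative vertex costs the integrality gap of its hitting set problem is at most $c_\alpha(m-1)$. In particular, $G(m)\le(6+4\sqrt2)(m-1)$. For odd $m\ge3$ we have $G(m)\ge\frac98(m-1)$.
\end{theorem}

\begin{proof}
Let $x$ be a rational optimal fractional hitting set, and choose $s\ge1$ so that all $sx_v$ are integers. Replace each vertex $v$ by $sx_v$ copies, all lying in the same hyperedges as $v$. Every hyperedge now has at least $s$ vertices.

The new hypergraph has property $P(m,\alpha)$. Indeed, given a set $X$ of copies, let $Y$ be the set of original vertices with exactly one copy in $X$. Keep the copies in $X$ of the vertices of $I_Y$. For each vertex with at least two copies in $X$, keep all of them except one chosen uniformly at random. Each element of $X$ is kept with probability at least $\alpha$. If all copies in $X$ of the vertices of a hyperedge $E$ are kept, then they correspond bijectively to $E\cap Y\subseteq I_Y$, so there are fewer than $m$ of them.

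Apply Proposition~\ref{net} and replace copies by their originals. The resulting random hitting set contains $v$ with probability at most $c_\alpha(m-1)x_v$. Taking the expected cost proves the upper bound.

For the lower bound let $m=2r+1$. We use the composition from \cite{PalIII}. Take $M$ disjoint copies of $H_t$, and let the hyperedges be all unions of one hyperedge from each of $r$ different copies. Coloring each copy as in Theorem~\ref{arms} leaves no monochromatic trace with more than $2r$ vertices, so $m_2\le m$. A hitting set must contain a hitting set of at least $M-r+1$ of the copies, so it has at least $3(M-r+1)$ vertices. The uniform fractional hitting set has total weight $4tM/(r(3t-1))$. As $M,t\to\infty$, the ratio tends to $9r/4=\frac98(m-1)$.
\end{proof}

\end{document}
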